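\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The sharp operator corona theorem]{The sharp operator corona theorem and similarity in infinite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The corona theorem fails for operator-valued functions, and we find the exact size of the failure. If $G$ is analytic in the disk and $\delta^2I\le GG^*\le I$, then $G$ has an analytic right inverse of growth $(1-|z|)^{-(\delta^{-2}-1)/2}$, and no slower growth is possible in general. In every standard weighted Bergman space we solve the operator corona problem completely, by a curvature condition and by a local condition. This characterizes the hypercontractions similar to a backward Bergman shift of arbitrary multiplicity.
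\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{63pt}\setlength{\itemsep}{4pt}\renewcommand{\makelabel}[1]{#1\hfill}}
\item[$\D$, $dA$] the unit disk and its normalized area measure; unmarked integrals are taken over $\D$ against $dA$;
\item[$\Delta$] the operator $\p\db$;
\item[$\tau$] the function $1-|z|^2$; note that $-\Delta\log\tau=\tau^{-2}$;
\item[$b_a$, $\sigma_a$] $b_a(z):=(a-z)/(1-\bar az)$ and $\sigma_a:=1-|b_a|^2=\tau|b_a'|$;
\item[$|\cdot|$, $\|\cdot\|$] the norm of a value (vector or operator) and the norm in a function space;
\item[$\M_\beta(E)$] the space of $E$-valued analytic functions with reproducing kernel $k^\beta_w(z):=(1-z\bar w)^{-\beta}$, $\beta\ge1$; so $\M_1=H^2$, and for $\beta>1$ it is the Bergman space with $\|u\|^2=(\beta-1)\int|u|^2\tau^{\beta-2}$;
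\item[$T_G$, $S$] multiplication by $G$ and by $z$;
\item[$U_a$] the unitary operator $u\mapsto (b_a')^{\beta/2}\,u\circ b_a$ of $\M_\beta(E)$;
\item[$s_j(X)$] the singular numbers of $X$, in decreasing order.
\end{list}

\medskip
The coefficient spaces $E$, $E_*$ are nonzero separable Hilbert spaces. No constant below depends on their dimensions.

\setcounter{section}{-1}
\section{Introduction and results}

H.~Kwon and S.~Treil \cite{KT} proved that a contraction with a complete analytic family of eigenspaces of finite dimension is similar to the backward shift if and only if the two eigenvector bundles are uniformly equivalent, and they expressed this through curvature. Together with R.~G.~Douglas \cite{DKT}, they obtained the same result for hypercontractions and Bergman shifts. In both papers the characterization requires finite multiplicity. The reason is that turning a bundle map into a similarity is a corona problem.

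By \emph{corona data} we mean an analytic function $G$ on $\D$, with values $G(z):E\to E_*$, such that for some $\delta>0$
\begin{equation}
\tag{C$_\delta$}\label{C}
\delta^2I\le G(z)G(z)^*\le I,\qquad z\in\D.
\end{equation}
We look for analytic $R$ with $GR\equiv I$. Transposition gives the equivalent problem about left inverses.

If $\dim E_*<\infty$, a bounded $R$ exists by the theorems of L.~Carleson \cite{Ca} and of P.~Fuhrmann and V.~Vasyunin, see \cite{To}. B.~Sz.-Nagy \cite{SN} asked whether this is always so. S.~Treil showed that it is not \cite{T1}, even when $\dim\ker G(z)=1$ \cite{T2}, and M.~Gamal' \cite{Ga} gave counterexamples for every $\delta<1$. The positive results known to us all have an extra hypothesis. For instance, it suffices that $I-GG^*$ be bounded in the trace class \cite{T3}, that the norm of the curvature have a bounded potential \cite{TW}, or that $G(\D)$ be relatively compact \cite{Br}.

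Our main result says precisely what follows from \eqref{C} alone.

\begin{thm}\label{tA}
Let $0<\delta<1$ and $\gamma:=\delta^{-2}$.
\begin{enumerate}
\item Every $G$ satisfying \eqref{C} has an analytic right inverse with
$$
|R(z)|\le C(\delta)\,(1-|z|^2)^{-(\gamma-1)/2},\qquad z\in\D.
$$
\item For every such $G$ and every $\beta>\gamma$ we have $G\M_\beta(E)=\M_\beta(E_*)$.
\item Both statements are sharp. There is a $G$ satisfying \eqref{C} such that, for every $r<1$, each analytic right inverse on $\{|z|<r\}$ has
$$
\sup_{|z|<r}|R(z)|\ge(1-r^2)^{-(\gamma-1)/2}-1,
$$
and such that $G\M_\beta(E)\ne\M_\beta(E_*)$ for $1\le\beta\le\gamma$.
\end{enumerate}
\end{thm}

So for $\delta<1$ the operator corona theorem holds in $\M_\beta$ if and only if $\beta\delta^2>1$. The theorem also gives the exact exponent in the dimension-free $H^\infty$ problem for polynomial data; see Corollary \ref{cpoly}.

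In the formulation of S.~Treil and B.~D.~Wick \cite{TW}, the operator corona problem asks for a necessary and sufficient condition on an individual $G$, preferably a local one. They found one when $G$ has finite rank or finite-dimensional kernel. In the Bergman spaces we give two such conditions with no restriction on $G$. The first concerns the \emph{kernel bundle} $N(z):=\ker G(z)$. The second concerns the local corona constant
$$
\kappa(r):=\sup_{a\in\D}\ \inf\Bigl\{\sup_{|b_a|<r}|R|:\ R\text{ is analytic and }GR=I\text{ on }\{|b_a|<r\}\Bigr\}.
$$
We call a Hermitian metric on a subbundle of $\D\times E$ \emph{admissible} if it is uniformly equivalent to the metric inherited from $E$.

\begin{thm}\label{tB}
For each $\beta>1$ there is $\e_\beta>0$ such that for all corona data $G$ the following statements are equivalent:
\begin{enumerate}
\item $G\M_\beta(E)=\M_\beta(E_*)$;
\item for some $c<\beta-1$ the bundle $N$ has an admissible metric with curvature
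$$
\Theta(z)\ge-\frac{c}{(1-|z|^2)^2},\qquad z\in\D;
$$
\item there are $C$ and $\alpha<(\beta-1)/2$ such that for every $a\in\D$ the function $G$ has an analytic right inverse on $\D$ with $|R_a|\le C\sigma_a^{-\alpha}$;
\item $\kappa(r)\le\e_\beta(1-r^2)^{-(\beta-1)/2}$ for at least one $r\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{rem}
Assuming \eqref{C} loses nothing. If $\|G\|_\infty\le1$ and (1) holds, then \eqref{C} follows on applying $T_G^*$ to reproducing kernels.
\end{rem}

\begin{rem}
Statement (4) involves only hyperbolic disks of one fixed radius. The strict inequality in (2) is of the same nature as those in K.~Seip's density theorems \cite{Se} and in their curvature form \cite{BO}. Theorem \ref{tB} does not cover $\beta=1$, that is, right invertibility in $H^\infty$.
\end{rem}

Condition (2) can be checked from the singular numbers of $G(z)$. The relevant quantity is a uniform version of the Dixmier trace,
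$$
d(G):=\limsup_{m\to\infty}\ \frac1{\log m}\,\sup_{z\in\D}\sum_{j=1}^m s_j\bigl(I-G(z)G(z)^*\bigr).
$$

\begin{thm}\label{tC}
Corona data $G$ satisfy the statements of Theorem \ref{tB} for all $\beta>1+d(G)$. In particular, they do so for all $\beta>1$ if $s_j(I-GG^*)=o(1/j)$ uniformly in $\D$. For every $d\in(0,\infty)$ there are corona data with $d(G)=d$ for which the statements fail at $\beta=1+d$.
\end{thm}

Let us return to similarity. Fix an integer $n\ge2$, and assume that an operator $T$ on $H$ has these properties:
\begin{enumerate}
\item[(a)] $T$ is an $n$-hypercontraction, that is, $\sum_i(-1)^i\binom ki T^{*i}T^i\ge0$ for $1\le k\le n$;
\item[(b)] the spaces $\ker(T-\la)$, $\la\in\D$, span $H$;
\item[(c)] they form an analytic family, of finite or infinite dimension.
\end{enumerate}
By J.~Agler's theorem \cite{Ag}, the $n$-hypercontractions whose powers tend strongly to $0$ are exactly the restrictions of $S^*$ to invariant subspaces $K\subset\M_n(E)$, up to unitary equivalence. By (a) and (b) this applies to $T$, and we fix any such realization. Then
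$$
\ker(T-\la)=k^n_{\bar\la}\otimes E(\la)
$$
for an analytic family $E(\la)\subset E$. We call $N(z):=E(\bar z)^\perp$ the \emph{complementary bundle}.

A \emph{uniform equivalence} of bundles is a holomorphic bundle bijection $\Psi$ with $c_1\|v\|\le\|\Psi v\|\le c_2\|v\|$. Its \emph{distortion} is the least possible ratio $c_2/c_1$.

\begin{thm}\label{tD}
Let $T$ satisfy {\rm(a)--(c)}. The following statements are equivalent:
\begin{enumerate}
\item $T$ is similar to the backward shift $S^*$ on $\M_n(E_*)$;
\item the eigenvector bundles of these two operators are uniformly equivalent, and the complementary bundle has an admissible metric with $\Theta\ge-c\tau^{-2}$ for some $c<n-1$.
\end{enumerate}
Moreover, a uniform equivalence of distortion less than $\sqrt n$ implies similarity by itself. Distortion at most $\sqrt n$ does not.
\end{thm}

Several tools are borrowed. Division through the curvature of the kernel bundle is the method of H.~Skoda \cite{Sk}. Lemma \ref{ldbar} is a Hilbert bundle version of the twisted estimates of B.~Berndtsson \cite{Be} and of B.~Berndtsson and J.~Ortega Cerd\`a \cite{BO}. The function in Theorem \ref{tA}(3) is the characteristic function of a Bergman shift, which M.~Gamal' \cite{Ga} used as a counterexample in $H^\infty$. Our point is that no corona data behave worse than it does.

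\section{Preliminaries}

\subsection{Curvature of Hilbert bundles}
Closed subspaces $N(z)\subset E$ form an \emph{analytic family} if locally $N(z)=\ran\Phi(z)$ for an analytic, left invertible $\Phi$, called a frame. A metric $h$ is given in a frame by a positive invertible operator function $\mathbf h$, smooth in the operator norm. In that frame the covariant derivative and the curvature are
$$
D=\p+\mathbf h^{-1}\p\mathbf h,\qquad \Theta=D\db-\db D=-\db(\mathbf h^{-1}\p\mathbf h).
$$
The operator $\Theta(z)$ is self-adjoint for $h$, and inequalities for it refer to $h$. For smooth sections,
\begin{equation}\label{leib}
\p h(\xi,\eta)=h(D\xi,\eta)+h(\xi,\db\eta),\qquad
\db h(\xi,\eta)=h(\db\xi,\eta)+h(\xi,D\eta).
\end{equation}

We use three standard facts, whose proofs do not depend on the rank.
\begin{enumerate}
\item[(i)] The curvature of $e^{-\varphi}h$ is $\Theta+\Delta\varphi$. In particular, that of $\tau^sh$ is $\Theta+s\tau^{-2}$.
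\item[(ii)] Let $\Pi(z)$ be the orthogonal projection onto $N(z)$. The curvature $\Theta_0$ of the inherited metric satisfies $\langle\Theta_0u,u\rangle=-|(I-\Pi)u'|^2$ for holomorphic sections $u$.
\item[(iii)] If $\Phi$ is analytic and $\ran\Phi(z)=N(z)$ for all $z$, then the quotient metric $|e|_h:=\min\{|x|:\Phi(z)x=e\}$ has curvature $\ge0$.
\end{enumerate}

\subsection{Curvature of the kernel bundle of $G$}
Let $G$ satisfy \eqref{C}, and put
$$
\gamma:=\delta^{-2},\qquad Y:=GG^*,\qquad X:=I-Y.
$$
Near a point $a$, the function $I-G(a)^*(G(z)G(a)^*)^{-1}G(z)$ is an analytic projection onto $N(z)$ along $N(a)^\perp$. Its restriction to $N(a)$ is a frame. So $N$ is an analytic family, and its dimension is constant.

The operator Schwarz--Pick lemma states that at each point
\begin{equation}\label{SP}
\tau G'=X^{1/2}\,W\,(I-G^*G)^{1/2}\qquad\text{for some }W\text{ with }|W|\le1.
\end{equation}
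At $0$ this is the criterion for the matrix $\left(\begin{smallmatrix}G(0)&0\\G'(0)&G(0)\end{smallmatrix}\right)$ to be a contraction. At $a$ one applies it to $G\circ b_a$.

\begin{lm}\label{lcurv}
For $e\in N(z)$ we have $-\tau^2\langle\Theta_0e,e\rangle=|Y^{-1/2}X^{1/2}We|^2$. Consequently
$$
-(\gamma-1)\tau^{-2}\le\Theta_0\le0.
$$
\end{lm}

\begin{proof}
A holomorphic section satisfies $Gu'=-G'u$, and $I-\Pi=G^*Y^{-1}G$. Hence $|(I-\Pi)u'|=|Y^{-1/2}G'u|$. Now use (ii), \eqref{SP}, the equality $(I-G^*G)^{1/2}e=e$, and $Y^{-1}X\le\gamma-1$.
\end{proof}

For analytic $v$, the equation $Gu=v$ has the smooth solution $u_0:=G^*Y^{-1}v$, which is orthogonal to $N$. Its derivative $f:=\db u_0=\Pi G'^*Y^{-1}v$ is a section of $N$, and
\begin{equation}\label{u0}
|u_0|^2\le\gamma|v|^2,\qquad |f|\le\gamma|v|/\tau.
\end{equation}
If a section $w$ of $N$ solves $\db w=f$, then $u_0-w$ is an analytic solution.

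\subsection{From vector solutions to right inverses}
We need Leech's theorem in the following form \cite[Theorem 8.57]{AM}. If $A$ is an operator function on $\D$, not necessarily bounded, and the kernel $(A(z)A(w)^*-I)/(1-z\bar w)$ is positive, then $A\Psi=I$ for some analytic $\Psi$ with $|\Psi|\le1$.

Let $\cH$ be a Hilbert space of analytic $E$-valued functions with reproducing kernel $K$, on which $S$ is a contraction. The kernel $(1-z\bar w)K$ is then positive, so
\begin{equation}\label{fact}
(1-z\bar w)K(z,w)=\Phi(z)\Phi(w)^*
\end{equation}
with $\Phi$ analytic.

\begin{lm}\label{lLeech}
Suppose that each $v\in H^2(E_*)$ equals $Gu$ for some $u\in\cH$ with $\|u\|\le C\|v\|_{H^2}$. Then $G$ has an analytic right inverse with $|R(z)|^2\le C^2\tau(z)|K(z,z)|$.
\end{lm}

\begin{proof}
With the range norm, $G\cH$ has kernel $G(z)K(z,w)G(w)^*$. It contains $H^2(E_*)$, and the inclusion has norm at most $C$. By Aronszajn's inclusion theorem and \eqref{fact}, Leech's theorem applies to $A=CG\Phi$. Take $R=C\Phi\Psi$.
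\end{proof}

\section{Curvature condition implies solvability}\label{s2}

We prove the implication (2)$\implies$(1) of Theorem \ref{tB}. In the next two lemmas $N$ is any analytic family and $h$ is any metric on it.

\begin{lm}
For a smooth function $\omega\ge0$ and a smooth section $\eta$ of compact support,
\begin{align}
\int\omega\,h(\Theta\eta,\eta)-\int\Delta\omega\,|\eta|_h^2
&\le\int\omega|D\eta|_h^2+2\int|\p\omega|\,|h(D\eta,\eta)|,\label{BA}\\
-\int\omega\,h(\Theta\eta,\eta)-\int\Delta\omega\,|\eta|_h^2
&\le\int\omega|\db\eta|_h^2+2\int|\p\omega|\,|h(\db\eta,\eta)|.\label{BB}
\end{align}
\end{lm}

\begin{proof}
Put $I_1:=\re\int\db\omega\,h(D\eta,\eta)$ and $I_2:=\re\int\p\omega\,h(\db\eta,\eta)$. Integration by parts, using \eqref{leib} and $\Theta=D\db-\db D$, gives
$$
\int\omega\,h(\Theta\eta,\eta)=\int\omega|D\eta|_h^2-\int\omega|\db\eta|_h^2+I_1-I_2,
\qquad -\int\Delta\omega\,|\eta|_h^2=I_1+I_2.
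$$
Add and subtract these identities.
\end{proof}

\begin{lm}\label{ldbar}
Let $\Lambda$ be a continuous, positive, invertible endomorphism of $(N,h)$ with $\Lambda\le\tau\Theta$ and $\Lambda\le B/\tau$. Let $f$ be a smooth section. Then there is a section $w$ with $\db w=f$ and
$$
\int h(\Lambda w,w)\le(2B+4)\int h(\Lambda^{-1}f,f),
$$
provided the right side is finite.
\end{lm}

\begin{proof}
Take $\omega=\tau$ in \eqref{BA}, so that $\Delta\omega=-1$ and $|\p\omega|\le1$. We have $\tau\le B\Lambda^{-1}$ and
$$
2|h(D\eta,\eta)|\le\tfrac12h(\Lambda\eta,\eta)+2h(\Lambda^{-1}D\eta,D\eta).
$$
Therefore
$$
\int h(\Lambda\eta,\eta)\le(2B+4)\int h(\Lambda^{-1}D\eta,D\eta).
$$
So the antilinear functional $D\eta\mapsto-\int h(f,\eta)$ is well defined and bounded for the norm on the right. The Riesz theorem gives a measurable section $w$ with the required bound such that $\int h(w,D\eta)=-\int h(f,\eta)$ for all $\eta$.

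Given a test function $g$ with values in $E$, define $\eta$ by $h(e,\eta)=\langle e,g\rangle$ for $e\in N(z)$. Applying $\db$ to this identity along holomorphic sections, we get $h(e,D\eta)=\langle e,\p g\rangle$. Hence $\int\langle w,\p g\rangle=-\int\langle f,g\rangle$. So $\db w=f$ in the sense of distributions, and $w$ is smooth.
\end{proof}

Now let $h$ be as in statement (2), and put $s:=\beta-1-c>0$. The metric $\tau^{\beta-1}h$ has curvature at least $s\tau^{-2}$, so the lemma applies to it with $\Lambda=s/\tau$. For $v\in\M_\beta(E_*)$ and $f$ as in \eqref{u0}, we get a solution of $\db w=f$ in $N$ with
\begin{equation}\label{sol}
\int|w|^2\tau^{\beta-2}\le C\int|f|^2\tau^\beta.
\end{equation}
By \eqref{u0}, the analytic function $u=u_0-w$ satisfies $Gu=v$ and $\|u\|\le C\|v\|$. Here $C$ depends only on $\delta$, $\beta$, $c$ and the constants of admissibility. This proves (1).

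By Lemma \ref{lcurv} the inherited metric satisfies (2) when $\beta>\gamma$. So statement (2) of Theorem \ref{tA} is proved as well.

\section{From solvability to the curvature and local conditions}

In this section we finish the proof of Theorem \ref{tB}. The implication (3)$\implies$(4) is clear, since (3) gives $\kappa(r)\le C(1-r^2)^{-\alpha}$.

\subsection{Statement (1) implies (2) and (3)}
The strict inequalities come from the following instance of Shneiberg's stability principle.

\begin{lm}
If $T_G$ is onto for some $\beta>1$, then it is onto for some $\beta'\in(1,\beta)$.
\end{lm}

\begin{proof}
The square of the norm in $\M_\beta$ is equivalent to $\sum(j+1)^{1-\beta}|\hat u(j)|^2$, locally uniformly in $\beta$. So, up to isomorphisms, $T_G$ is the operator from $\ell^2(E)$ to $\ell^2(E_*)$ with matrix
$$
A(\zeta)=\Bigl(\hat G(i-j)\Bigl(\frac{j+1}{i+1}\Bigr)^{\zeta}\Bigr)_{i\ge j},\qquad\zeta=\frac{\beta-1}2.
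$$
An imaginary shift of $\zeta$ multiplies this matrix by diagonal unitaries. Thus $A$ is locally bounded for $\re\zeta>0$. Its entries are analytic, so it is analytic in norm. Finally, the surjective operators form an open set.
\end{proof}

Assume (1) and work in $\M_{\beta'}$. There the equation $Gu=v$ is solvable with $\|u\|\le C\|v\|$. Conjugating by $U_a$, we see that the same holds for each $G\circ b_a$, with the same $C$.

Since $H^2\subset\M_{\beta'}$ contractively, Lemma \ref{lLeech} gives a right inverse of $G\circ b_a$ bounded by $C\tau^{-(\beta'-1)/2}$. Composing it with $b_a$ proves (3).

To prove (2), let $\cH:=\ker T_G\subset\M_{\beta'}(E)$, and let $K$ be its reproducing kernel. We claim that
\begin{equation}\label{Kd}
(1+C)^{-2}\tau(a)^{-\beta'}\Pi(a)\le K(a,a)\le\tau(a)^{-\beta'}\Pi(a).
\end{equation}
Using $U_a$ we may assume $a=0$. The upper bound holds because evaluation at $0$ is a contraction from $\cH$ into $N(0)$. For the lower bound take $e\in N(0)$. By the Schwarz lemma, $|G(z)e/z|\le|e|$. So $G(z)e/z=G(z)u(z)$ with $\|u\|\le C|e|$. The function $e-zu$ lies in $\cH$, equals $e$ at $0$, and has norm at most $(1+C)|e|$. This proves \eqref{Kd}.

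Now factor $K$ as in \eqref{fact}. By \eqref{Kd}, $\ran\Phi(z)=N(z)$, and the quotient metric $h_1$ is uniformly equivalent to $\tau^{\beta'-1}|\cdot|^2$. Hence $\tau^{1-\beta'}h_1$ is admissible. By (i) and (iii) its curvature is at least $-(\beta'-1)\tau^{-2}$, which is (2).

\subsection{Statement (4) implies (1)}
Every $v\in\M_\beta(E_*)$ satisfies
$$
v(z)=\int P(z,a)v(a)\,dA(a),\qquad P(z,a):=\frac{(\beta+1)\tau(a)^\beta}{(1-\bar az)^{\beta+2}}.
$$
We shall insert the local right inverses into this formula. The errors are controlled by the operators
$$
J_\rho g(z):=\int_{\sigma_a(z)\le\rho}|P(z,a)|\,g(a)\,dA(a).
$$

\begin{lm}\label{lSchur}
The norm of $J_\rho$ on $L^2(\tau^{\beta-2}dA)$ is at most $C_\beta\,\rho^{(\beta-1)/2}$.
\end{lm}

\begin{proof}
Multiplication by $\tau^{\beta/2}$ maps this space unitarily onto $L^2(\mu)$, where $d\mu=\tau^{-2}dA$ is the invariant measure. Up to the factor $\beta+1$, the kernel of $J_\rho$ becomes
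$$
J(z,a)=\sigma^{\beta/2+1}\,\frac{\tau(a)}{\tau(z)}\,\mathbf 1_{\sigma\le\rho},\qquad\sigma:=\sigma_a(z)=\sigma_z(a).
$$
We apply Schur's test with the function $\tau^{1/2}$. The substitutions $a=b_z(w)$ and $z=b_a(w)$ give, respectively,
\begin{align*}
\int J(z,a)\Bigl(\frac{\tau(a)}{\tau(z)}\Bigr)^{1/2}d\mu(a)&=\int_{\tau\le\rho}\frac{\tau(w)^{(\beta+1)/2}}{|1-\bar zw|^3}\,dA(w),\\
\int J(z,a)\Bigl(\frac{\tau(z)}{\tau(a)}\Bigr)^{1/2}d\mu(z)&=\int_{\tau\le\rho}\tau(w)^{(\beta-3)/2}\,|1-\bar aw|\,dA(w).
\end{align*}
The mean of $|1-\bar zw|^{-3}$ over a circle $|w|=\text{const}$ is at most $C\tau(w)^{-2}$. So both integrals are at most $C\int_0^\rho t^{(\beta-3)/2}dt$.
\end{proof}

Assume (4), and put $\rho:=1-r^2$ and $\kappa:=\kappa(r)\ge1$. For each $a$ choose an analytic right inverse $R_a$ on $\{\sigma_a>2\rho\}$ with $|R_a|\le2\kappa$. A right inverse on $\{\sigma_{a_0}>\rho\}$ serves for all $a$ near $a_0$. So the choice can be made constant on the pieces of a locally finite Borel partition of $\D$.

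Take a smooth $\chi$ with $0\le\chi\le1$, with $\chi=0$ on $[0,3\rho]$ and $\chi=1$ on $[4\rho,\infty)$, and with $|\chi'|\le2/\rho$. Define the smooth function
$$
u_1(z):=\int\chi(\sigma_a(z))\,P(z,a)\,R_a(z)v(a)\,dA(a).
$$
Since $\tau|\db\sigma_a|\le\sigma_a$, we have
$$
|u_1|\le2\kappa J_1|v|,\qquad|v-Gu_1|\le J_{4\rho}|v|,\qquad\tau|\db u_1|\le16\kappa J_{4\rho}|v|.
$$
Apply Lemma \ref{ldbar} to the trivial bundle $\D\times E$, with metric $\tau^{\beta-1}|\cdot|^2$ and $\Lambda=(\beta-1)/\tau$. It gives a solution of $\db w=\db u_1$ satisfying \eqref{sol} with $f=\db u_1$ and a constant depending only on $\beta$. By Lemma \ref{lSchur}, the analytic function $u=u_1-w$ satisfies
$$
\|u\|\le C_\beta'\kappa\|v\|,\qquad\|v-Gu\|\le C_\beta'\kappa\,\rho^{(\beta-1)/2}\|v\|.
$$
With $\e_\beta:=1/(2C_\beta')$ the last quantity is at most $\|v\|/2$. Iterating, we solve $Gu=v$ exactly. Theorem \ref{tB} is proved.\qed

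\section{A right inverse of exact growth}

We prove statement (1) of Theorem \ref{tA}. Theorem \ref{tB} already gives every exponent larger than $(\gamma-1)/2$, but its constants blow up at the endpoint. To avoid this, we take the data in $H^2$ and measure the solution in a norm built from the curvature itself. In this section $C$ depends only on $\gamma$.

Let $\e:=\min\{1/2,(\gamma-1)/2\}$ and $0<s\le1$. Equip $N$ with the metric
$$
h:=\tau^{\gamma-1+s}\,e^{\tau^\e}\,|\cdot|^2.
$$
Since $-\Delta\tau^\e=\e\tau^{\e-2}(1-\e|z|^2)$, Lemma \ref{lcurv} shows that its curvature satisfies
\begin{equation}\label{pinch}
s\tau^{-1}+\tfrac\e2\tau^{\e-1}\le\tau\Theta\le(\gamma+1)\tau^{-1}.
\end{equation}
Put $Q(w):=\int\tau\,h(\Theta w,w)$. Let $\cH_s$ consist of the analytic $E$-valued functions with
$$
\|u\|_s^2:=\|Gu\|_{H^2}^2+Q(\Pi u)<\infty.
$$
Clearly $S$ is a contraction in this norm.

Let $v\in H^2(E_*)$, and let $u_0$ and $f$ be as in \eqref{u0}. Because $\e<\gamma-1$,
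\begin{equation}\label{data}
\int\tau^{1-\e}|f|_h^2\le C\int\tau^{\gamma-2-\e}|v|^2\le C\|v\|_{H^2}^2.
\end{equation}
Apply Lemma \ref{ldbar} with $\Lambda=\tau\Theta$. By \eqref{pinch} and \eqref{data}, we get a section $w$ with $\db w=f$ and $Q(w)\le C\|v\|_{H^2}^2$. The function $u=u_0-w$ is analytic and $\Pi u=-w$. Therefore
\begin{equation}\label{onto}
Gu=v,\qquad\|u\|_s\le C\|v\|_{H^2}.
\end{equation}

The other ingredient is a bound for point evaluations that is uniform in $s$.

\begin{lm}\label{lpoint}
For $u\in\cH_s$ and $a\in\D$ we have $|u(a)|^2\le C\tau(a)^{-\gamma-s}\|u\|_s^2$.
\end{lm}

By this lemma and Fatou's lemma, $\cH_s$ is a Hilbert space whose reproducing kernel satisfies $|K(z,z)|\le C\tau^{-\gamma-s}$. Lemma \ref{lLeech} and \eqref{onto} now give right inverses with $|R_s|^2\le C\tau^{1-\gamma-s}$. By Montel's theorem, along some sequence $s\to0$ they converge pointwise in the weak operator topology to an analytic $R$. Then $GR=I$ and $|R|^2\le C\tau^{1-\gamma}$, as required.

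\begin{proof}[Proof of Lemma \ref{lpoint}]
Put $v:=Gu$, with $u_0$ and $f$ as before. Let $w:=\Pi u=u-u_0$, so that $\db w=-f$. We use \eqref{BB} with $\omega=\sigma_a$, for which
$$
-\Delta\omega=|b_a'|^2,\qquad\omega\le4\tau/\tau(a),\qquad|\p\omega|\le4/\tau(a).
$$
Since $\Theta\ge0$, we obtain for compactly supported $\eta$
\begin{equation}\label{eta}
\frac{\tau(a)}4\int|b_a'|^2|\eta|_h^2\le Q(\eta)+\int\tau|\db\eta|_h^2+2\int|\eta|_h|\db\eta|_h.
\end{equation}

Take $\eta=\chi_jw$, where $0\le\chi_j\le1$ has compact support, equals $1$ on $\{\tau\ge1/j\}$, and satisfies $|\db\chi_j|\le C/\tau$. The contribution of $w\,\db\chi_j$ to the right side is at most $C\int_{\tau<1/j}\tau^{-1}|w|_h^2$. This tends to $0$, because $s\int\tau^{-1}|w|_h^2\le Q(w)<\infty$ by \eqref{pinch}. Also $2|w|_h|f|_h\le\tau^{\e-1}|w|_h^2+\tau^{1-\e}|f|_h^2$. So \eqref{eta}, \eqref{pinch} and \eqref{data} yield
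$$
\tau(a)\int|b_a'|^2|w|_h^2\le CQ(w)+C\int\tau^{1-\e}|f|_h^2\le C\|u\|_s^2.
$$

On $\{|b_a|<1/2\}$ the function $\tau$ is comparable to $\tau(a)$, and $|u_0|^2\le\gamma\|v\|_{H^2}^2/\tau$. Hence
$$
\int_{|z|<1/2}|u\circ b_a|^2=\int_{|b_a|<1/2}|b_a'|^2|w+u_0|^2\le C\tau(a)^{-\gamma-s}\|u\|_s^2.
$$
The left side is at least $|u(a)|^2/4$, by subharmonicity.
\end{proof}

\section{Connection with the trace class theorem}

Here we prove the positive part of Theorem \ref{tC}. When $X$ is of trace class, as in \cite{T3}, the negative curvature of $N$ can be cancelled by the weight $1/\det Y$. We truncate this determinant so that it ignores the small eigenvalues of $X$, and we compute the cost of doing so.

Assume first that $\dim E_*<\infty$. For $t>0$ put
$$
g(x):=\frac x{x+t},\qquad p(x):=\int_0^x\frac{g(y)}{1-y}\,dy,\qquad\psi_t:=\tr p(X).
$$
The function $\psi_t$ is smooth, and $0\le\psi_t\le\gamma t^{-1}\tr X^2$.

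\begin{lm}\label{ltr}
We have $\tau^2(\Theta_0-\Delta\psi_t)\ge-\gamma t-t\tr g(X)^2$.
\end{lm}

\begin{proof}
Fix a point, and let $Xe_i=x_ie_i$ with $(e_i)$ an orthonormal basis of $E_*$. The vectors $\tilde e_i:=(1-x_i)^{-1/2}G^*e_i$ form an orthonormal basis of $N^\perp$, and $(I-G^*G)\tilde e_i=x_i\tilde e_i$. With $W$ from \eqref{SP}, put
$$
w_{ij}:=|\langle W\tilde e_j,e_i\rangle|^2,\qquad m_i:=|\Pi W^*e_i|^2.
$$
Since $\p X=-G'G^*$ and $\Delta X=-G'G'^*$, formula \eqref{SP} gives
$$
\tau^2|(\p X)_{ij}|^2=x_ix_j(1-x_j)w_{ij},\qquad
\tau^2(\Delta X)_{ii}=-x_i\Bigl(m_i+\sum_jx_jw_{ij}\Bigr).
$$

Write $\varphi[x,y]$ for the divided difference of a function $\varphi$. The second derivative of a trace function is
$$
\Delta\tr p(X)=\sum_ip'(x_i)(\Delta X)_{ii}+\sum_{i,j}p'[x_i,x_j]\,|(\p X)_{ij}|^2.
$$
From $g=(1-x)p'$ we get $(1-y)p'[x,y]-p'(x)=g[x,y]$. Also $xy\,g[x,y]=t\,g(x)g(y)$. Therefore
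$$
\tau^2\Delta\psi_t=-\sum_ix_ip'(x_i)m_i+t\sum_{i,j}g(x_i)g(x_j)w_{ij}.
$$
The row and column sums of $(w_{ij})$ are at most $1$, so the double sum is at most $\tr g(X)^2$.

On the other hand, $x/(1-x)=xp'(x)+tg(x)/(1-x)\le xp'(x)+\gamma t$ for $0\le x\le1-\delta^2$. So for a unit vector $e\in N$, Lemma \ref{lcurv} gives
$$
-\tau^2\langle\Theta_0e,e\rangle=\sum_i\frac{x_i}{1-x_i}|\langle We,e_i\rangle|^2\le\sum_ix_ip'(x_i)m_i+\gamma t.
$$
The sums containing $m_i$ cancel when the two estimates are combined.
\end{proof}

We average over $t$. For $L>1$ put $\psi:=(\log L)^{-1}\int_{1/L}^1\psi_t\,dt/t$. Note that $\int_{1/L}^1x^2(x+t)^{-2}dt\le\min\{x,Lx^2\}$. So by (i) and Lemma \ref{ltr}, the curvature of $e^\psi|\cdot|^2$ satisfies
\begin{equation}\label{av}
-\tau^2\Theta\le\frac1{\log L}\Bigl(\gamma+\sum_j\min\{x_j,Lx_j^2\}\Bigr),\qquad x_j=s_j(X).
\end{equation}

Now let $E_*$ be arbitrary, and fix $d$ with $d(G)<d<\beta-1$. Choose orthogonal projections $P_k$ of finite rank increasing to $I$, and apply the above to $P_kG$. These functions satisfy \eqref{C}, and compression does not increase singular numbers. Hence, uniformly in $z$ and $k$,
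$$
\sum_{j\le m}x_j\le d\log m,\qquad x_m\le\frac{d\log m}m\qquad\text{for all large }m.
$$
Splitting the sum in \eqref{av} at $m=\lceil L\log^2L\rceil$, we bound it by $d\log m+O(1)$. So for a fixed large $L$, the right side of \eqref{av} is at most some $c<\beta-1$. Moreover $\tr X^2$, and with it $\psi$, is bounded uniformly in $z$ and $k$.

By Section \ref{s2}, for $v\in\M_\beta(E_*)$ there are $u_k$ with $P_kGu_k=P_kv$ and $\|u_k\|\le C\|v\|$, where $C$ does not depend on $k$. A weak limit point $u$ satisfies $Gu=v$.\qed

\section{From the corona theorem to similarity}\label{s6}

We prove the positive statements of Theorem \ref{tD}. As in \cite{KT}, a uniform equivalence has the form
$$
\Psi(k^n_{\bar\la}e)=k^n_{\bar\la}F(\la)e,\qquad e\in E_*,
$$
where $F$ is analytic and $\ran F(\la)=E(\la)$. After multiplying $\Psi$ by a constant, the function $G(z):=F(\bar z)^*$ satisfies \eqref{C}, with $1/\delta$ equal to the distortion. Its kernel bundle is the complementary bundle of $T$.

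The operator $T_G^*$ intertwines the backward shifts and agrees with $\Psi$ on eigenvectors. By (b), it maps $\M_n(E_*)$ onto a dense subspace of $K$. So it is invertible as a map onto $K$ exactly when $G\M_n(E)=\M_n(E_*)$.

If statement (2) holds, then $T_G$ is onto by Theorem \ref{tB}, and $T_G^*$ is the required similarity. Conversely, a similarity restricts to a uniform equivalence $\Psi$. Since eigenvectors span, the similarity is a constant multiple of the corresponding $T_G^*$. Then $T_G$ is onto, and Theorem \ref{tB} supplies the metric.

Finally, if the distortion is less than $\sqrt n$, then $\gamma<n$. In this case the inherited metric satisfies (2), by Lemma \ref{lcurv}.\qed

\section{Remarks about sharpness}

\subsection{The extremal function}
Fix $\gamma>1$, and let $M$ be the forward shift on the scalar space $\M_\gamma$. In the orthonormal basis $(e_j)_{j\ge0}$ of normalized monomials, its weights are $\sqrt{(j+1)/(j+\gamma)}$. Put $V:=(I-M^*M)^{1/2}$ and $V_*:=(I-MM^*)^{1/2}$. Let
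$$
G_\gamma(z):=-M^*+zV(I-zM)^{-1}V_*,\qquad E=E_*=\M_\gamma,
$$
be the characteristic function of $M^*$. With $B:=\tau^{1/2}V(I-zM)^{-1}$, we have the standard identities \cite[Chapter VI]{NF}
\begin{gather*}
I-G_\gamma G_\gamma^*=BB^*,\qquad B^*B=I-b_{\bar z}(M)^*b_{\bar z}(M),\\
G_\gamma(z)V_*=V(I-zM)^{-1}(z-M^*).
\end{gather*}

The operator $b_{\bar z}(M)$ is unitarily equivalent to $M$ through $U_{\bar z}$. So $B^*B$ is unitarily equivalent to $V^2$, and at every point
$$
s_j(I-G_\gamma G_\gamma^*)=\frac{\gamma-1}{j+\gamma-1},\qquad j\ge1.
$$
Thus $G_\gamma$ satisfies \eqref{C} with $\delta^2=1/\gamma$, and $d(G_\gamma)=\gamma-1$.

The kernel bundle has rank $\dim\ker M^*=1$. Since $M^*k^\gamma_{\bar z}=zk^\gamma_{\bar z}$, it is spanned by the analytic function $\nu(z):=V_*k^\gamma_{\bar z}$, and
$$
|\nu(z)|^2=(1-|z|^2)\|k^\gamma_{\bar z}\|^2=\tau^{1-\gamma},\qquad\langle\nu(z),e_0\rangle=1.
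$$

Let $R$ be an analytic right inverse on $\{|z|<r\}$. Then $I-RG_\gamma$ is a projection onto the kernel, so it equals $\nu\ell$ for an analytic functional $\ell$ with $\ell\nu=1$. In particular $|\ell(0)|\ge1$. By the maximum principle, $|\ell|\ge1$ somewhere on each circle $|z|=r'<r$. Hence
\begin{equation}\label{low}
1+\sup_{|z|<r}|R(z)|\ge(1-r^2)^{-(\gamma-1)/2}.
\end{equation}

So statement (3) of Theorem \ref{tB} fails for $1<\beta\le\gamma$. For $\beta=1$, surjectivity would give a bounded right inverse by Lemma \ref{lLeech}, again contradicting \eqref{low}. This completes the proofs of Theorems \ref{tA} and \ref{tC}.

\subsection{The distortion $\sqrt n$}
Take $r_k\nearrow1$, and put $G_{(k)}(z):=G_n(r_kz)$ and $G:=\bigoplus_kG_{(k)}$. By Theorem \ref{tA}, each $G_{(k)}$ has a bounded analytic right inverse $R_{(k)}$. The functions $(I-R_{(k)}G_{(k)})e$ lie in $\ker T_G$, and their values at $z$ span $\ker G(z)$.

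Let $T$ be the restriction of $S^*$ to the closure of $\ran T_G^*$ in $\M_n$. By the preceding observation,
$$
\ker(T-\la)=k^n_{\bar\la}\otimes\ran G(\bar\la)^*.
$$
So $T$ satisfies (a)--(c), and $F(\la)=G(\bar\la)^*$ defines a uniform equivalence of distortion at most $\sqrt n$.

Suppose that $T$ were similar to the backward shift. By Section \ref{s6} and Theorem \ref{tB}, the function $G$ would have a right inverse bounded by $C\tau^{-\alpha}$ with $\alpha<(n-1)/2$. Its diagonal blocks are right inverses of the $G_{(k)}$. So \eqref{low} would give
$$
(1-r^2r_k^2)^{-(n-1)/2}\le1+C(1-r^2)^{-\alpha}\qquad\text{for all }k\text{ and all }r<1.
$$
Letting $k\to\infty$ and then $r\to1$, we get a contradiction. Theorem \ref{tD} is proved.

\subsection{Polynomial data}
Let $B(\delta,m)$ be the supremum of the least $H^\infty$ norm of a right inverse, taken over all $E$, $E_*$ and all polynomials $G$ of degree at most $m$ that satisfy \eqref{C}.

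\begin{cor}\label{cpoly}
For $0<\delta<1$ we have $B(\delta,m)=m^{(\delta^{-2}-1)/2+o(1)}$ as $m\to\infty$.
\end{cor}

\begin{proof}
Let $\gamma'>\delta^{-2}$. By Bernstein's inequalities, for $1\le|z|\le1+\eta/m$ we have $|G(z)|\le e^\eta$ and $|G(z)-G(z/|z|)|\le\eta e^\eta$. So for a small $\eta$ independent of $m$, the function $e^{-\eta}G((1+\eta/m)z)$ satisfies the corona condition with $1/\gamma'$ in place of $\delta^2$. Theorem \ref{tA} then gives $B(\delta,m)\le Cm^{(\gamma'-1)/2}$.

Now let $1<\gamma'<\delta^{-2}$, $0<\eta<1$, and $r:=1-m^{\eta-1}$. The Taylor polynomial of degree $m$ of $G_{\gamma'}(rz)$ approximates it within $\theta:=me^{-m^\eta}$. Divided by $1+\theta$, this polynomial satisfies \eqref{C} for large $m$. So it has a right inverse $R$ with $\|R\|_\infty\le2B(\delta,m)$.

By the upper bound, $\theta B(\delta,m)\to0$. Hence $G_{\gamma'}(rz)R(z)$ is within $1/2$ of $I$ for large $m$. Thus $G_{\gamma'}$ has a right inverse on $\{|z|<r\}$ bounded by $4B(\delta,m)$. By \eqref{low}, $B(\delta,m)\ge c\,m^{(1-\eta)(\gamma'-1)/2}$ for large $m$.
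\end{proof}

\end{document}
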